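\documentclass[10pt,pre,onecolumn,aps,notitlepage,nofootinbib]{revtex4-1}
\usepackage{amsmath,amssymb,amsthm,bm}
\newtheorem*{theorem}{Theorem}
\newtheorem*{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\numberwithin{equation}{section}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\ee}{\mathrm{e}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\ethr}{e_{\mathrm{th}}}
\newcommand{\Sthr}{\Sigma_{\mathrm{th}}}

\begin{document}
\title{The Highest Metastable States of the Spherical $p$-Spin Glass}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In the mean-field solution of the spherical $p$-spin glass, the complexity of metastable states rises to a value $\Sthr>0$ at a threshold energy $\ethr<0$ and then stops abruptly. We resolve this discontinuity at zero temperature. For every $p\geq3$ we prove that a typical sample of $N$ spins has $\exp\{N[\Sthr-x^3/3+o(1)]\}$ local minima with energy per spin above $\ethr(1-xN^{-1/3})$ when $0\leq x<(3\Sthr)^{1/3}$, and none when $x>(3\Sthr)^{1/3}$. The highest local minimum therefore lies above the threshold, at $\ethr[1-(3\Sthr/N)^{1/3}(1+o(1))]$. We also obtain the joint complexity in energy and Hessian gap. The proof is a second-moment calculation for stationary points whose Hessians are exponentially atypical.
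\end{abstract}

\maketitle

The spherical $p$-spin glass is the standard solvable example of a rugged landscape. P.~Charbonneau's \emph{Lecture Notes on the Statistical Mechanics of Disordered Systems} use coupled replicas to obtain its complexity $\Sigma(a)$, the logarithm per spin of the number of states with free energy $a$. The two ends of the resulting curve are very different. At $a_{\mathrm{min}}$ the complexity vanishes continuously, which identifies the lowest state and leads to the thermodynamic transition. At $a_{\mathrm{max}}$, the threshold responsible for the dynamical transition, the curve terminates while the complexity is still positive. The calculation does not say how exponentially many states give way to none, nor where the last state lies.

We answer both questions at $T=0$, where states are local minima of the energy. A typical stationary point above the threshold is a saddle, because its Hessian spectrum extends slightly below zero. There are exponentially many such points, however, so some of them may be stabilized by an exponentially rare fluctuation of that spectrum. Balancing the two exponentials suggests that minima survive up to a distance of order $N^{-1/3}$ from the threshold. This is much wider than the $N^{-2/3}$ scale on which the edge of a typical spectrum fluctuates.

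Such a balance only concerns the average number of minima, which could be carried by rare samples. The Hessians of one sample are all built from the same couplings, and for $p=3$ two of them share an entire row even at zero overlap. Most of our work goes into showing that their rare fluctuations nevertheless occur almost independently.

\section{Quenched and Annealed Complexity}

We fix $p\geq3$ and consider spins with $\sum_i\sigma_i^2=N$ and energy
\begin{equation}
E(\bm\sigma)=-\frac{1}{\sqrt{2N^{p-1}}}\sum_{i_1,\ldots,i_p=1}^N J_{i_1\ldots i_p}\sigma_{i_1}\cdots\sigma_{i_p},
\end{equation}
where the couplings are independent standard Gaussians. Terms with repeated indices are kept, so the covariance at overlap $q$ is exactly the expression $Nq^p/2$ used in the replica calculation. As $T\to0$, the threshold $a_{\mathrm{max}}$ and its complexity become
\begin{equation}
\ethr=-\sqrt{\frac{2(p-1)}{p}},\qquad \Sthr=\frac12\ln(p-1)-\frac{p-2}{p}>0.
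\end{equation}

For a number $\mathcal N$ of stationary points, the \emph{annealed} complexity is the limit of $N^{-1}\ln\E\mathcal N$, and the \emph{quenched} complexity is the limit in probability of $N^{-1}\ln\mathcal N$. Auffinger, Ben Arous and \v{C}ern\'y derived the annealed complexity rigorously and showed that, with high probability, no minimum lies above $\ethr+\epsilon$ for fixed $\epsilon>0$. Subag proved that the count concentrates at fixed energies between the ground state and $\ethr$, and Auffinger and Gold treated saddles of fixed index in that range. Subag and Zeitouni reached higher energies for large $p$, but counted stationary points regardless of their stability. Fyodorov's finite-size analysis of the number of minima is annealed. Together, these results place the highest minimum at $\ethr+o(1)$. To our knowledge, no earlier work determines the correction or shows that minima exist throughout the window studied here.

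\section{Physical Behavior near the Threshold}

Write $e=E/N$, and let $\Delta$ be the lowest eigenvalue of the Hessian of $E$ on the sphere. For $x\in\mathbb R$ and $y\geq0$, let $\mathcal N(x,y)$ be the number of stationary points with
\begin{equation}
e\geq \ethr\,(1-xN^{-1/3})\qquad\text{and}\qquad \Delta>p|\ethr|\,yN^{-1/3}.
\end{equation}
All of them are local minima, and $x>0$ means above the threshold. With $x_*=(3\Sthr)^{1/3}$, three regimes will emerge.
\begin{itemize}
\item For $x+y\leq0$, no unusual Hessian is needed, and the complexity is $\Sthr$.
\item For $0<x+y<x_*$, minima are an exponentially small fraction of the stationary points at their energy, but they remain exponentially numerous.
\item For $x+y>x_*$, the required Hessians are too rare to occur in a typical sample.
\end{itemize}

\begin{theorem}
Fix $p\geq3$, $x\in\mathbb R$ and $y\geq0$, and set
\begin{equation}
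\Sigma(x,y)=\Sthr-\tfrac13(x+y)_+^3 .
\end{equation}
If $\Sigma(x,y)>0$, then $N^{-1}\ln\mathcal N(x,y)\to\Sigma(x,y)$ in probability. If $\Sigma(x,y)<0$, then $\Prob[\mathcal N(x,y)\geq1]\leq\ee^{N[\Sigma(x,y)+o(1)]}$.
\end{theorem}

Taking $y=0$ and then $x=0$ gives the following.

\begin{corollary}
Let $e_{\mathrm{max}}$ be the energy per spin of the highest local minimum, and let $\Delta_{\mathrm{max}}$ be the largest Hessian gap among minima with $e\geq\ethr$. Then, in probability,
\begin{equation}
N^{1/3}\,\frac{e_{\mathrm{max}}-\ethr}{|\ethr|}\to(3\Sthr)^{1/3},\qquad
N^{1/3}\,\frac{\Delta_{\mathrm{max}}}{p|\ethr|}\to(3\Sthr)^{1/3}.
\end{equation}
\end{corollary}

Below, $C$ and $c$ are positive constants that depend only on $p$ and other fixed parameters, and $\epsilon_n$ is a sequence tending to zero. They may change from line to line. ``With high probability'' means with probability tending to one. The standard tools (T1)--(T5) are stated in Appendix~\ref{app:tools}.

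\section{Annealed averaging and the Kac--Rice formula}

Set $n=N-1$ and $\kappa=(p-1)/p$, and write $E(\bm\sigma)=-\sqrt{N/2}\,f(\bm\sigma/\sqrt N)$. Then $f(\bm s)=\mathsf T(\bm s,\ldots,\bm s)$ on the unit sphere, where $\mathsf T$ is the symmetrized coupling tensor. In an orthonormal tangent frame $\{\bm e_i\}$, define
\begin{equation}
u=\frac{f}{\sqrt{\kappa n}},\qquad W_{ij}=\sqrt{p(p-1)}\;\mathsf T(\bm s,\ldots,\bm s,\bm e_i,\bm e_j).
\end{equation}
The Hessian is $-\nabla^2f=\sqrt{p(p-1)n}\,(u-W/\sqrt n)$. At a fixed point, $f$, $\nabla f$ and $W$ are independent. The value $f$ is standard Gaussian, $\nabla f$ has covariance $p\mathbb I$, and $W$ follows the Gaussian orthogonal ensemble (GOE) $\mu(\dd W)\propto\ee^{-\Tr W^2/4}\dd W$.

For a symmetric matrix $A$ of size $k\leq n$, we denote by $\lambda_1\leq\cdots\leq\lambda_k$ the eigenvalues of $A/\sqrt n$. In these units
\begin{equation}\label{eq:units}
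\frac{e}{\ethr}=\frac u2\sqrt{\frac nN},\qquad \frac{\Delta}{p|\ethr|}=\frac{u-\lambda_n(W)}{2}\sqrt{\frac nN}.
\end{equation}
For any nonnegative function $\phi$ of $u$ and of the spectrum of $W$, the Kac--Rice formula gives
\begin{equation}\label{eq:KR}
\E\sum_{\nabla f(\bm s)=0}\phi(u,W)=Z_n\,\E\big[|\det(u-W/\sqrt n)|\,\phi(u,W)\big],
\end{equation}
where $Z_n=\mathrm{vol}(S^n)[(p-1)n/2\pi]^{n/2}$. Stirling's formula and the definition of $\Sthr$ give
\begin{equation}\label{eq:Zn}
Z_n\ee^{-2\kappa n}=\ee^{n(\Sthr-1/2)+o(n)}.
\end{equation}
Here $\ee^{-2\kappa n}$ is the Gaussian cost of $u\simeq2$. We will also use $\int\ln(2-t)\rho_{\mathrm{sc}}(t)\dd t=1/2$, where $\rho_{\mathrm{sc}}(t)=\sqrt{4-t^2}/2\pi$.

The cost of stability is measured by $P_n(w)=\Prob[\lambda_n(W)\leq w]$.

\begin{lemma}\label{lem:wall}
Let $w=2-\ell n^{-1/3}$. Uniformly for $\ell$ in compact subsets of $(0,\infty)$,
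\[
\ln P_n(w)=-n\ell^3/24+O(n^{4/5}),\qquad \E\Big[\sum_i\lambda_i\,\Big|\,\lambda_n\leq w\Big]=O(n^{1/3}).
\]
\end{lemma}

The constant $1/24$ is that of the Tracy--Widom left tail and of the Coulomb-gas calculation of Dean and Majumdar. We need it at $t\asymp n^{1/3}$ Tracy--Widom units from the edge, whereas the matching bounds of Baslingker, Basu, Bhattacharjee and Krishnapur cover $t\leq n^{1/9-\epsilon}$. We therefore include a proof in Appendix~\ref{app:wall}.

We can now bound the average. Fix $\epsilon>0$ and let $H=\sum_i\ln[(2-\lambda_i)_++\epsilon]$. For large $n$, each point counted by $\mathcal N(x,y)$ has $\lambda_n<u\leq2+\epsilon$, so its determinant is at most $\ee^H$. Gaussian concentration gives $\E\ee^{tH}\leq\exp(t\E H+t^2/\epsilon^2)$. H\"older's inequality with $t=\sqrt n$ then yields
\begin{equation}
\E\big[\ee^H\mathbf 1\{\lambda_n\leq w\}\big]\leq\exp\big(\E H+\sqrt n/\epsilon^2\big)\,P_n(w)^{1-1/\sqrt n}.
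\end{equation}
By the semicircle law, $\E H/n\to1/2$ as $n\to\infty$ and then $\epsilon\to0$.

Split Eq.~\eqref{eq:KR} at $u=2-Kn^{-1/3}$. Larger values of $u$ have probability at most $\ee^{-2\kappa n+o(n)}$, and Eq.~\eqref{eq:units} requires $\lambda_n\leq2-[2x+2y-o(1)]n^{-1/3}$. Smaller values of $u$ require $\lambda_n\leq2-Kn^{-1/3}$, which is negligible for a large fixed $K$. Lemma~\ref{lem:wall} and Eq.~\eqref{eq:Zn} thus give
\begin{equation}\label{eq:upper}
\E\mathcal N(x,y)\leq\ee^{N[\Sigma(x,y)+o(1)]}.
\end{equation}
By Markov's inequality, this proves both upper bounds in the theorem.

\section{Rare Hessians}

For the lower bound we may choose which minima to count. Fix $\ell>0$ and $w=2-\ell n^{-1/3}$, and let $\bar\lambda=n^{-1}\sum_i\lambda_i$. Under $\mu$, the variable $\bar\lambda$ is Gaussian with variance $2/n^2$ and is independent of the traceless part of $W$. With $\Phi$ the standard normal distribution function, define
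\begin{equation}
F(W)=\frac{1}{P_n(w)}\,\Phi\!\left(\frac{n(w-\lambda_n+\bar\lambda)}{\sqrt2}\right).
\end{equation}
The probability measure $F\mu$ is obtained by conditioning on $\lambda_n\leq w$ and then redrawing $\bar\lambda$ from its original law. Redrawing the trace removes the leading correlation between two Hessians, which matters for $p=3$. Because $\lambda_n-\bar\lambda$ is convex in $W$, the function $F$ is log-concave. It is also \emph{invariant}, meaning unchanged by orthogonal conjugation.

Let $\gamma_i$ be defined by $\int_{-2}^{\gamma_i}\rho_{\mathrm{sc}}=(i-\frac12)/n$, and let $\mathcal T$ be the set of matrices with
\begin{equation}\label{eq:typical}
\sum_i(\lambda_i-\gamma_i)^2\leq n^{-1/15},\quad \max_i|\lambda_i-\gamma_i|\leq n^{-1/4},\quad \Big|\sum_i\lambda_i\Big|\leq\ln n,\quad \lambda_n\leq w+n^{-1/2}.
\end{equation}

\begin{lemma}\label{lem:typical}
The weight $G=F\mathbf 1_{\mathcal T}$ satisfies $\E G(W)\to1$.
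\end{lemma}

The proof is in Appendix~\ref{app:wall}. The essential point is the first condition in Eq.~\eqref{eq:typical}. Although the fluctuation has a cost of order $n$, it moves the spectrum of $W$ by a squared distance that is only $o(n)$.

For $k\in\{n-1,n-2\}$, let $\mathcal U_k$ be the set of symmetric $k\times k$ matrices with
\begin{equation}
\sum_{i\leq k}(\lambda_i-\gamma_i)^2\leq n^{-1/16},\qquad \Big|\sum_{i\leq k}\lambda_i\Big|\leq2\ln n.
\end{equation}
Their operator norm is at most $3\sqrt n$. We have $\sum_i(\gamma_{i+2}-\gamma_i)^2=O(n^{-2/3})$. By interlacing, for large $n$ the first three conditions in Eq.~\eqref{eq:typical} therefore put every principal minor of size $k$ in $\mathcal U_k$. In particular $\mu(\mathcal U_k)\to1$ by (T1), where $\mu$ denotes the GOE of the appropriate size.

\subsection{Two correlated matrices}

Let $\E_\rho$ be the average over GOE matrices $A$ and $B=\rho A+\sqrt{1-\rho^2}\,Z$, with $Z$ an independent GOE matrix. Write $\mathcal K_\rho(A,B)$ for their joint density relative to $\mu\otimes\mu$. Expanding in Hermite polynomials and applying Cauchy--Schwarz gives, for bounded $\phi$ and $\psi$,
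\begin{equation}\label{eq:CS}
\E_\rho[\phi(A)\psi(B)]^2\leq\E_{|\rho|}[\phi(A)\phi(B)]\;\E_{|\rho|}[\psi(A)\psi(B)].
\end{equation}

\begin{lemma}\label{lem:decouple}
Let $\phi,\psi\geq0$ be bounded invariant functions supported in $\mathcal U_k$, and let $n$ be large.

(a) For $|\rho|<1$,
\[
\E_\rho[\phi(A)\psi(B)]\leq2\exp\!\big[2n^{15/16}/(1-|\rho|)\big]\,\E\phi\,\E\psi .
\]

(b) For $|\rho|\leq\rho_0=1/200$, with $\epsilon_n$ independent of $\rho$, $\phi$ and $\psi$,
\[
\E_\rho[\phi(A)\psi(B)]\leq\exp[\epsilon_n(1+n\rho^2)]\,\E\phi\,\E\psi .
\]
\end{lemma}

\begin{proof}
(a) We use a Gaussian shift, as in Wang's Harnack inequality. By Eq.~\eqref{eq:CS} we may take $\rho\geq0$, $\phi=\psi$ and $\E\phi=1$. Draw $A$ from $\phi\mu$ and $A'$ from $\mu(\,\cdot\,|\,\mathcal U_k)$, with the same ordered eigenvectors. Then $\Tr(A-A')^2\leq4n^{15/16}$. With $t=\sqrt\rho$, the quantity to be bounded is $\int[\E\mathcal K_t(A,Y)]^2\mu(\dd Y)$. Since $\E\mathcal K_t(A',Y)\leq1/\mu(\mathcal U_k)\leq2$, Cauchy--Schwarz bounds it by
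\[
2\,\E\int\frac{\mathcal K_t(A,Y)^2}{\mathcal K_t(A',Y)}\,\mu(\dd Y)=2\,\E\exp\left[\frac{\rho\Tr(A-A')^2}{2(1-\rho)}\right].
\]
This proves (a).

(b) For diagonal matrices $a$ and $b$, let $K(a,b)$ be the Haar average of $\mathcal K_\rho(a,ObO^{\mathrm T})$ over $O\in SO(k)$. This is the joint density of the two spectra relative to independent spectra. Up to a function of $a$ alone and a function of $b$ alone, $\ln K$ equals
\[
L(a,b)=\ln\int\ee^{\theta\,\Xi(a,b)}\dd O,\qquad \Xi(a,b)=\Tr(aObO^{\mathrm T}),\qquad \theta=\frac{\rho}{2(1-\rho^2)}.
\]
We bound the mixed derivative of $L$ when $a$ and $b$ have operator norm at most $3\sqrt n$. Let $\langle\cdot\rangle_\theta$ be the average with weight $\ee^{\theta\Xi(a,b)}$, and let $|\cdot|$ be the Hilbert--Schmidt norm.

Along the geodesic $O\ee^{tX}$, the second derivative of $\Xi(a,b)$ is at most $4\|a\|\|b\||X|^2\leq36n|X|^2$ in absolute value. As $|\theta|\leq1/300$, (T3) gives
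\[
\mathrm{Var}_\theta(h)\leq(8/n)\langle|\nabla h|^2\rangle_\theta .
\]
Changing the signs of two rows of $O$ preserves the weight, so $\langle O_{ij}\rangle_\theta=0$, and hence $\langle O_{ij}^2\rangle_\theta\leq8/n$. For any diagonal $\alpha$ and $\beta$ we have $|\nabla\Xi(\alpha,\beta)|^2\leq4\sum_{ij}\alpha_i^2\beta_j^2O_{ij}^2$. A second use of the variance bound gives
\begin{equation}\label{eq:var}
\mathrm{Var}_\theta\,\Xi(\alpha,\beta)\leq256\,|\alpha|^2|\beta|^2/n^2 .
\end{equation}
The same holds for all parameters between $0$ and $\theta$. The mixed derivative in the directions $\alpha$ and $\beta$ is
\begin{align*}
\partial_\alpha\partial_\beta L&=\theta\langle\Xi(\alpha,\beta)\rangle_\theta+\theta^2\,\mathrm{Cov}_\theta[\Xi(\alpha,b),\Xi(a,\beta)],\\
\langle\Xi(\alpha,\beta)\rangle_\theta&=\frac{\Tr\alpha\Tr\beta}{k}+\int_0^\theta\mathrm{Cov}_t[\Xi(\alpha,\beta),\Xi(a,b)]\,\dd t .
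\end{align*}
Since $|a|,|b|\leq3n$, Eq.~\eqref{eq:var} bounds both covariances by $C|\alpha||\beta|$.

Now take ordered $a,a',b,b'\in\mathcal U_k$, with $\alpha=a-a'$ and $\beta=b-b'$. Then $|\alpha||\beta|\leq4n^{15/16}$ and $|\Tr\alpha\Tr\beta|\leq16\,n\ln^2n$. Integrating the mixed derivative along the two segments gives
\begin{equation}\label{eq:cross}
K(a,b)K(a',b')\leq\exp\!\big(C|\rho|\ln^2n+C\rho^2n^{15/16}\big)\,K(a,b')K(a',b).
\end{equation}
Integrate $a'$ and $b'$ over $\mathcal U_k$ against the GOE spectral law. The two factors on the right each integrate to at most one. The factor $K(a',b')$ integrates to $\Prob(A,B\in\mathcal U_k)\geq2\mu(\mathcal U_k)-1\to1$. Because $|\rho|\leq(1+n\rho^2)/\sqrt n$, we obtain $K(a,b)\leq\exp[\epsilon_n(1+n\rho^2)]$, which proves (b).
\end{proof}

\subsection{A shared row}

The first rows of two Hessians may be much more strongly correlated than their other entries. By Eq.~\eqref{eq:CS}, it is enough to treat identical rows. Write $G(R,A)$ for the weight of the matrix with first row $R=(\xi,\bm v)$ and complementary minor $A$.

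\begin{lemma}\label{lem:row}
Uniformly in $R$ and in $|\rho|\leq\rho_0$,
\[
\E_\rho[G(R,A)G(R,B)]\leq\exp\!\big\{\epsilon_n\big[1+n\rho^2+|\xi|+\big||\bm v|-\sqrt n\big|\big]\big\}.
\]
\end{lemma}

\begin{proof}
Rotate $\bm v$ onto the first axis of the minor, and write $A$ as a first row $(a,\bm z)$ and a remaining block $A^\circ$. Rotating $\bm z$ in turn performs the first two steps of the Householder tridiagonalization of $W$. Let $\zeta=(\xi,|\bm v|,a,|\bm z|)$ and $\zeta_0=(0,\sqrt n,0,\sqrt n)$. Under $\mu$, the components of $\zeta$ are independent, with laws $N(0,2)$, $\chi_{n-1}$, $N(0,2)$ and $\chi_{n-2}$, and the remaining block is an independent GOE matrix. Let $h(\zeta)$ be the average of $F$ over that block. It is log-concave by (T2). We first show that
\begin{equation}\label{eq:h}
h(\zeta)\leq\exp[\epsilon_n(1+|\zeta-\zeta_0|)].
\end{equation}

Draw $W$ from $F\mu$ and $W'$ from $\mu$, with the same Haar eigenvectors, independent of the spectra. By Lemma~\ref{lem:typical} and (T1), with high probability both spectra lie in $[-3,3]$ and $\|\lambda-\lambda'\|_2=o(1)$. Consider $m_j=[(W/\sqrt n)^j]_{11}$ for $j\leq4$. Given such spectra,
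\[
\E|m_j-m_j'|\leq Cn^{-1}\|\lambda-\lambda'\|_1=o(n^{-1/2}).
\]
The vector $\zeta/\sqrt n$ is a fixed smooth function of $(m_1,\ldots,m_4)$ near the limiting value $(0,1,0,2)$. Hence $\zeta(W)-\zeta(W')\to0$ in probability, and $\zeta-\zeta_0$ has the same nondegenerate Gaussian limit under $F\mu$ and under $\mu$. Its two densities are log-concave, and their ratio is $h$. By (T5), $h\to1$ uniformly on the unit ball around $\zeta_0$. Concavity of $\ln h$ along rays from $\zeta_0$ then gives Eq.~\eqref{eq:h}.

Next, decompose $B$ into $(a',\bm z')$ and $B^\circ$. The pairs $(a,a')$, $(\bm z,\bm z')$ and $(A^\circ,B^\circ)$ are independent, and each has correlation $\rho$. We use $G\leq F\,\mathbf 1\{A^\circ\in\mathcal U_{n-2}\}$. With the other entries fixed, the right-hand side is a log-concave function $\phi(\bm z)$. It is also even, by conjugation with $\mathrm{diag}(1,1,-1,\ldots,-1)$. Let $\psi(\bm z')$ be the analogous function for $B$, and set $t=\sqrt{1-\rho^2}$. By (T2),
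\[
\E[\phi(\bm z)\psi(\bm z')]\leq\E\phi(\bm z)\;\E\psi(t\bm z).
\]
For fixed $a$ and $a'$, the two factors are invariant functions of $A^\circ$ and $B^\circ$, supported in $\mathcal U_{n-2}$. Lemma~\ref{lem:decouple}(b) bounds the average of their product by
\[
\ee^{\epsilon_n(1+n\rho^2)}\;\E_{\bm z}h(\xi,|\bm v|,a,|\bm z|)\;\E_{\bm z}h(\xi,|\bm v|,a',t|\bm z|).
\]
Insert Eq.~\eqref{eq:h} and use $|t|\bm z|-\sqrt n|\leq||\bm z|-\sqrt n|+\rho^2\sqrt n$. The variables $a$, $a'$ and $|\bm z|-\sqrt n$ have uniformly sub-Gaussian tails, so averaging over them costs a factor $1+o(1)$.
\end{proof}

\section{Second-moment calculation of the quenched complexity}

Assume that $\Sigma(x,y)>0$. Since $\mathcal N$ is nonincreasing in $x$, it suffices to prove the lower bound when $x+y\geq0$. Choose $\eta>0$ so small that $\ell=2(x+y+\eta)$ satisfies
\begin{equation}
\Lambda\equiv\ell^3/24<\Sthr .
\end{equation}
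Let $u_0=2-(2x+\eta)n^{-1/3}$ and $I=[u_0,u_0+1/n]$, and consider the weighted count
\begin{equation}
X=\sum_{\nabla f(\bm s)=0}\mathbf 1\{u\in I\}\,\frac{G(W)}{\det(u-W/\sqrt n)}.
\end{equation}
For large $n$, each contributing point has $u-\lambda_n\geq(2y+\eta/2)n^{-1/3}$. By Eq.~\eqref{eq:units}, it is counted by $\mathcal N(x,y)$. The denominator cancels the Kac--Rice determinant, so
\begin{equation}\label{eq:EX}
\E X=Z_n\,\Prob(u\in I)\,\E G=\ee^{n(\Sthr-1/2)+o(n)}.
\end{equation}

We also need to bound each term. If $2-\gamma_i\geq n^{-1/8}$, then $u-\lambda_i\geq(2-\gamma_i)(1-2n^{-1/8})$. The other $O(n^{13/16})$ factors of the determinant are each at least $n^{-1/2}$. The determinant is thus at least $\ee^{n/2-o(n)}$, and by Lemma~\ref{lem:wall},
\begin{equation}\label{eq:term}
\text{each term of $X$ is at most }\ee^{n(\Lambda-1/2)+o(n)}.
\end{equation}

We will show that $\E X^2\leq[1+o(1)](\E X)^2$. Pairs with $\bm s'=\pm\bm s$ contribute at most $\ee^{n(\Lambda-\Sthr)+o(n)}(\E X)^2$, which is negligible. Let $Y$ be the sum over all other pairs.

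\subsection{Overlap}

Take two points with overlap $q=\bm s\cdot\bm s'$. Choose the first vector of each frame along the oriented great circle from $\bm s$ to $\bm s'$, and let the other $n-1$ vectors be common to both frames. Primes now refer to $\bm s'$. The tensor $\mathsf T$ has covariance
\[
\E\,\mathsf T(\bm s_1,\ldots,\bm s_p)\mathsf T(\bm s_1',\ldots,\bm s_p')=\frac1{p!}\sum_\pi\prod_i\bm s_i\cdot\bm s'_{\pi(i)}.
\]
Sorting its entries by the common vectors they contain gives the following independent groups.
\begin{itemize}
\item The minors $A$ and $B$ of $W$ and $W'$ are GOE matrices of size $n-1$ with correlation $\rho=q^{p-2}$.
\item The quadruples $(\partial_if,\partial_if',W_{1i},W'_{1i})$, for $i\geq2$, are independent and identically distributed. The two derivatives have correlation $q^{p-1}$, and the covariance of $W_{1i}$ with $\partial_if'$ is $O(q^{p-2})$.
\item The remaining variables are $(f,f',\partial_1f,\partial_1f',\xi,\xi')$. The two derivatives have correlation $r=pq^p-(p-1)q^{p-2}$. Moreover, $\E ff'=q^p$ and $\E f'\partial_1f=-\E f\partial_1f'=pq^{p-1}\sqrt{1-q^2}$.
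\end{itemize}
With $q=\cos\vartheta$, the number $r$ is a convex combination of terms $\cos j\vartheta$, with positive weight on both $j=p$ and $j=p-2$. It follows that $1-r^2\geq c(1-q^2)$.

Let $\Prob^q$ and $\E^q$ denote conditioning on both gradients vanishing. The two-point Kac--Rice formula reads
\begin{equation}\label{eq:KR2}
\frac{\E Y}{(\E X)^2}=\int_{-1}^1\dd q\;\frac{c_n(1-q^2)^{(n-2)/2}}{(1-q^{2p-2})^{(n-1)/2}\sqrt{1-r^2}}\;
\frac{\E^q[\mathbf 1\{u,u'\in I\}\,G(W)G(W')]}{\Prob(u\in I)^2\,(\E G)^2},
\end{equation}
where $c_n\sim\sqrt{n/2\pi}$ normalizes $(1-q^2)^{(n-2)/2}$. With $S(q)=\sum_{j=0}^{p-2}q^{2j}$, the first fraction is at most $C\sqrt n\,S^{-n/2}/(1-q^2)$.

Under $\Prob^q$, the variable $(f+f')/\sqrt2$ is centered Gaussian, with variance
\begin{equation}
1+q^p-\frac{pq^{2p-2}(1-q^2)}{1-r}=\frac{1}{1-g(q)},\qquad
g(q)=\frac{q^p-q^{2p-2}}{(1-q^2)[S+(p-1)q^{p-2}]}.
\end{equation}
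The denominator of $g$ is positive, because $S>(p-1)|q|^{p-2}$ for $|q|<1$. Hence $g(q)\leq g(|q|)$. The Gaussian tail bound then gives, uniformly in $q$,
\begin{equation}
\Prob^q(u,u'\in I)\leq\Prob(u\in I)^2\,\ee^{4\kappa ng(|q|)+o(n)}.
\end{equation}

\subsection{Saddle-point evaluation}

Leaving aside the Hessians, the exponential rate in Eq.~\eqref{eq:KR2} is thus at most $\Psi(|q|)$, where
\begin{equation}
\Psi(q)=-\tfrac12\ln S(q)+4\kappa g(q).
\end{equation}
Up to a constant, this is Subag's two-point function evaluated at the threshold. The next lemma is a special case of his analysis, for which we give an elementary proof.

\begin{lemma}\label{lem:Psi}
The function $\Psi$ extends continuously to $[0,1]$. It is negative on $(0,1]$, and $\Psi(1)=-\Sthr$.
\end{lemma}

\begin{proof}
Set $k=p-1$ and $t=q^{p-2}$. Then $g=(S-1)t/[(1+t)(S+kt)]$, which gives continuity and the value at $q=1$. For $S>1$ we have $\frac12\ln S>(S-1)/(S+1)$, so it is enough to check that
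\[
(k+1)(1+t)(S+kt)-4kt(S+1)\geq0 .
\]
The left side is affine in $S$. Convexity of $j\mapsto q^{2j}$ gives $kt\leq S\leq k(1+t^2)/2$. At these two endpoints the left side equals
\[
2kt(k-1)(1-t)\qquad\text{and}\qquad\tfrac k2(1-t)\big[k(1+3t^2)+1-4t-t^2\big].
\]
Both are nonnegative for $k\geq2$.
\end{proof}

To include the Hessians, note that interlacing gives $G(W)\leq\phi(A)$, where
\[
\phi(A)=\mathbf 1\{A\in\mathcal U_{n-1},\ \lambda_{n-1}(A)\leq w+n^{-1/2}\}/P_n(w).
\]
Lemma~\ref{lem:wall}, applied in sizes $n$ and $n-1$, shows that $\E\phi\leq\ee^{o(n)}$ and $\sup\phi\leq\ee^{n\Lambda+o(n)}$. Recall that $A$ and $B$ are independent of the energies and gradients.

Fix a small $q_0>0$. Since $\Psi(1)+\Lambda<0$, we can also fix $q_1<1$ such that $\Psi+\Lambda\leq-c$ on $[q_1,1]$. Three ranges of overlap are then negligible.
\begin{itemize}
\item For $q_0\leq|q|\leq q_1$, Lemma~\ref{lem:decouple}(a) gives $\E_\rho[\phi(A)\phi(B)]\leq\ee^{o(n)}$. By Lemma~\ref{lem:Psi}, this range is exponentially small.
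\item For $|q|>q_1$ and $1-q^2\geq n^{-2}$, we use $\E_\rho[\phi(A)\phi(B)]\leq\sup\phi\;\E\phi$. The rate is at most $\Psi+\Lambda\leq-c$, and the integral of $(1-q^2)^{-1}$ is $O(\ln n)$.
\item For $1-q^2<n^{-2}$, we use the gap. A contributing point has $|\partial_1^2f|\geq1$. Along the great circle, $f$ is a Gaussian trigonometric polynomial whose law does not depend on $n$. Under $\Prob^q$ its derivative vanishes at $\bm s$ and at $\pm\bm s'$, one of which is within distance $C\sqrt{1-q^2}$ of $\bm s$. By Taylor's formula, and because conditioning reduces Gaussian variances, $\partial_1^2f$ is centered with variance at most $C(1-q^2)$. The integrand is therefore at most $\ee^{Cn}(1-q^2)^{-1}\ee^{-c/(1-q^2)}$, and its integral tends to zero.
\end{itemize}

\subsection{Nearly orthogonal pairs}

It remains to treat $|q|\leq q_0$, with $q_0\leq\rho_0$. Here the constant prefactor matters. We compare each factor of Eq.~\eqref{eq:KR2} with its value for independent points.

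The gradient densities give a factor of at most $\exp(Cq^2+Cnq^4)$. Under $\Prob^q$, the pair $(f,f')$ has covariance $\mathbb I+O(|q|^3)$. Both values are $O(\sqrt n)$ when $u,u'\in I$, so their density is at most $\exp(Cn|q|^3)$ times the product density.

Now condition on $f$ and $f'$ as well, and consider the first rows. The entries of $\bm v$ are independent centered Gaussians with variance $1-O(q^2)$. The entry $\xi$ is Gaussian with variance at most $2$. At $q=0$ the covariance of $(f,f',\partial_1f,\partial_1f')$ is diagonal, and $\xi$ is uncorrelated with $f$ and $f'$ because $p\geq3$. By smoothness in $q$, the conditional mean of $\xi$ is thus $O(\sqrt n|q|)$. The same statements hold for $(\xi',\bm v')$.

Given the two rows, apply Eq.~\eqref{eq:CS} to $G(R,\cdot)$ and $G(R',\cdot)$, and then Lemma~\ref{lem:row} with correlation $|\rho|\leq|q|$. Averaging over the rows with H\"older's inequality gives
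\begin{equation}
\E^q[G(W)G(W')\,|\,f,f']\leq\exp[\epsilon_n(1+nq^2)].
\end{equation}
Since $\E G\to1$, the contribution of this range is at most
\begin{equation}
[1+o(1)]\int_{-q_0}^{q_0}c_n(1-q^2)^{(n-2)/2}\exp\!\big(Cq^2+Cn|q|^3+\epsilon_nnq^2\big)\,\dd q .
\end{equation}
Choose $q_0$ so that $Cq_0\leq1/8$. Dominated convergence in the variable $\sqrt n\,q$ shows that the integral tends to one.

\subsection{Phase diagram}

We have shown that $\E X^2\leq[1+o(1)](\E X)^2$, so $X/\E X\to1$ in probability. Equations~\eqref{eq:EX} and~\eqref{eq:term} then give, with high probability,
\begin{equation}
\mathcal N(x,y)\geq\exp\big\{n\big[\Sthr-\tfrac13(x+y+\eta)^3-o(1)\big]\big\}.
\end{equation}
Letting $\eta\to0$ and combining with Eq.~\eqref{eq:upper} completes the proof of the theorem.\hfill$\square$

In the plane of rescaled energy and gap, minima therefore exist up to the straight line $x+y=x_*$, on which their complexity vanishes continuously. The degree $p$ enters the rescaled complexity only through $\Sthr$. For example, $x_*=0.341\ldots$ for $p=3$. The two extremes of the landscape thus obey the same criterion: like the ground state, the highest minimum is found where the complexity reaches zero.

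\section{Finite $T$ and higher-order corrections}

The theorem concerns the energy landscape and does not shift $T_{\mathrm d}$ or $T_{\mathrm K}$. At $T>0$, the Thouless--Anderson--Palmer equation for the self-overlap of a state has a solution only if the underlying minimum has $e\leq\ethr$. The minima found above the threshold therefore do not continue to solutions of that equation, and we make no claim that a particular dynamics reaches them. We have also not determined the next correction to $e_{\mathrm{max}}$ or the law of its fluctuations. Extending the result to saddles of given index would need a replacement for the log-concavity used in Lemma~\ref{lem:row}.

\appendix
\section{Standard tools}\label{app:tools}

\begin{itemize}
\item[(T1)] \emph{Rigidity} (Erd\H{o}s, Yau and Yin). For each $\epsilon>0$, with high probability the GOE satisfies $|\lambda_i-\gamma_i|\leq n^{-2/3+\epsilon}\min(i,n+1-i)^{-1/3}$ for all $i$. In particular, $\max_i|\lambda_i-\gamma_i|$ and $\sum_i(\lambda_i-\gamma_i)^2$ are both at most $n^{-1/2}$.
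\item[(T2)] \emph{Log-concavity} (Pr\'ekopa; Anderson). Marginals of log-concave functions are log-concave. Hence, if $\psi$ is even and log-concave and $\bm z$ is a centered Gaussian vector, then $\E\psi(\bm y+\bm z)\leq\E\psi(\bm z)$ for every $\bm y$.
\item[(T3)] \emph{Poincar\'e inequalities} (Brascamp and Lieb; Bakry and \'Emery). A probability density $\propto\ee^{-V}$ satisfies $\mathrm{Var}(h)\leq K^{-1}\E|\nabla h|^2$ if $\nabla^2V\geq K>0$ on a convex domain, or if $\mathrm{Ric}+\nabla^2V\geq K>0$ on a connected compact manifold. With the Hilbert--Schmidt metric, $SO(k)$ has $\mathrm{Ric}=(k-2)/4$.
\item[(T4)] \emph{FKG inequality} (Karlin and Rinott; Strassen). Suppose that a density on $\mathbb R^n$ satisfies $\pi(a\vee b)\pi(a\wedge b)\geq\pi(a)\pi(b)$. Reweighting it by a coordinatewise increasing (decreasing) function makes it stochastically larger (smaller). Stochastically ordered laws admit a coordinatewise ordered coupling.
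\item[(T5)] \emph{Convergence of densities} (Cule and Samworth). If log-concave densities in a fixed dimension converge weakly to a continuous density, then they converge uniformly.
\end{itemize}

\section{The GOE spectrum against a wall}\label{app:wall}

On the convex set $\lambda_1<\cdots<\lambda_n$, the eigenvalues have density proportional to $\ee^{-V}$, with
\begin{equation}
V(\lambda)=\frac n4\sum_i\lambda_i^2-\sum_{i<j}\ln(\lambda_j-\lambda_i),\qquad\nabla^2V\geq\frac n2 .
\end{equation}
Let $\nu_w$ be this law conditioned on $\lambda_n\leq w$, and write $w=2-\delta$.

\begin{proof}[Proof of Lemma~\ref{lem:wall}]
We use a loop equation with a hard wall, as do Borot, Eynard, Majumdar and Nadal, but evaluate it only on the real axis. Let $M(w)=-\E_{\nu_w}\bar\lambda$. Shifting all eigenvalues by $w$ in the integral for $P_n(w)$ gives
\begin{equation}\label{eq:deriv}
\frac{\dd}{\dd w}\ln P_n(w)=\frac{n^2}{2}M(w).
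\end{equation}
We claim that
\begin{equation}\label{eq:M}
M=\delta^2/4+O(\delta^3+1/n)\qquad\text{for }n^{-2/5}\leq\delta\leq n^{-1/4}.
\end{equation}

For $\tau>0$, set $z=w+\tau$, $\mathcal G=n^{-1}\sum_i(z-\lambda_i)^{-1}$ and $\bar{\mathcal G}=\E_{\nu_w}\mathcal G$. Integrate by parts with the vector field $(w-\lambda_i)/(z-\lambda_i)$, which vanishes at the wall. The result is
\begin{equation}\label{eq:loop}
(\bar{\mathcal G}-z/2)^2=Q(\tau)-\mathcal E(\tau),\qquad Q(\tau)=\frac{z^2}{4}-1+\frac M\tau,
\end{equation}
where $\mathcal E=\mathrm{Var}\,\mathcal G+n^{-2}\E_{\nu_w}\sum_i(z-\lambda_i)^{-2}$. By (T3) and $z-\lambda_i\geq\tau$,
\begin{equation}\label{eq:err}
0\leq\mathcal E\leq\bar{\mathcal G}\left(\frac{2}{n^2\tau^3}+\frac1{n\tau}\right).
\end{equation}
The inequality $Q(\delta/2)\geq0$ gives the lower bound $M\geq\delta^2/4-\delta^3/32$.

For the upper bound, note that $z/2-\bar{\mathcal G}$ increases continuously to infinity with $\tau$. Suppose that it were nonnegative at $\tau=\delta/8$. Then $\bar{\mathcal G}\leq1$ there, and Eq.~\eqref{eq:err} gives $\mathcal E(\delta/8)=o(\delta)$. Monotonicity and Eq.~\eqref{eq:loop} would imply $Q(\delta/8)-Q(\delta/2)\leq o(\delta)$. But this difference is at least $6M/\delta-3\delta/8\geq\delta$, a contradiction.

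Hence $\bar{\mathcal G}=z/2$ at some $\tau>\delta/8$. There $z\leq2/\tau$, which forces $\tau<1$ and $\bar{\mathcal G}<3/2$. Using $1-z^2/4\leq2-z$, we find
\[
M=\tau(1-z^2/4+\mathcal E)\leq\tau(\delta-\tau)+C/n\leq\delta^2/4+C/n .
\]
This proves Eq.~\eqref{eq:M}, and with it the second assertion of the lemma.

By (T2), $\ln P_n$ is concave, so $M$ is nonincreasing in $w$. With $\delta_0=n^{-2/5}$, (T1) gives $P_n(2+\delta_0)\to1$. Equations~\eqref{eq:deriv} and~\eqref{eq:M} then give $\ln P_n(2-\delta_0)=O(n^2\delta_0^3)=O(n^{4/5})$. Integrating Eq.~\eqref{eq:deriv} from $\delta_0$ to $\ell n^{-1/3}$ completes the proof.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:typical}]
Now $\delta=\ell n^{-1/3}$. The eigenvalue density, with or without a wall, is a product of one-variable factors and of factors $(\lambda_j-\lambda_i)_+$, so it satisfies the hypothesis of (T4). We can therefore couple $a\sim\nu_w$ with an unconditioned spectrum $b$ so that $d_i=b_i-a_i\geq0$. Lemma~\ref{lem:wall} gives $\E\|d\|_1=O(n^{1/3})$, hence $\|d\|_1\leq n^{1/3}\ln n$ with high probability.

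The shifted spectrum $a+2\delta$ has the law $\nu_{2+\delta}$ reweighted by the increasing function $\exp(n\delta\sum_i\lambda_i)$. It is thus stochastically larger than $\nu_{2+\delta}$, which is within $o(1)$ of the unconditioned law in total variation. By (T1), with high probability,
\begin{equation}\label{eq:sup}
\gamma_i-3\delta\leq a_i\leq b_i\leq\gamma_i+\delta\qquad\text{for all }i .
\end{equation}

Let $V_*$ be the minimum of $V$. By convexity, halving the distance to the minimizer at least halves $V-V_*$. A change of variables then gives $\E\ee^{[V(b)-V_*]/2}\leq2^n$. Since $P_n(w)\geq\ee^{-Cn}$, both $V(a)$ and $V(b)$ are at most $V_*+Cn$ with high probability, for a large enough $C$. Using $-\ln(1-t^2)\geq t^2$, we obtain
\begin{equation}\label{eq:stiff}
\sum_{i<j}\frac{(d_j-d_i)^2}{(a_j-a_i+b_j-b_i)^2}\leq V(a)+V(b)-2V\Big(\frac{a+b}2\Big)\leq Cn .
\end{equation}

Divide the indices into consecutive blocks $\mathcal B$ with sizes between $m=\lceil n^{3/4}\rceil$ and $2m$, and let $\bar d_{\mathcal B}$ be the block averages of $d$. Within a block, the $\gamma_i$ vary by at most $C(m/n)^{2/3}$. By Eq.~\eqref{eq:sup}, the corresponding denominators in Eq.~\eqref{eq:stiff} are at most $Cn^{-1/3}$. We also have $\sum_{i<j\in\mathcal B}(d_i-d_j)^2=|\mathcal B|\sum_{i\in\mathcal B}(d_i-\bar d_{\mathcal B})^2$. Therefore
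\[
\|d\|_2^2=\sum_{\mathcal B}\sum_{i\in\mathcal B}(d_i-\bar d_{\mathcal B})^2+\sum_{\mathcal B}|\mathcal B|\,\bar d_{\mathcal B}^{\,2}
\leq\frac{Cn^{2/3}+\|d\|_1^2}{m}\leq Cn^{-1/12}\ln^2n .
\]
By (T1), $\sum_i(a_i-\gamma_i)^2$ obeys a bound of the same order.

Finally, $F\mu$ is obtained from $a$ by redrawing the trace. With high probability this shifts all eigenvalues by $O(n^{-2/3}\ln n)$, and the new value of $\sum_i\lambda_i$ is a centered Gaussian of variance $2$. All four conditions in Eq.~\eqref{eq:typical} then hold with high probability.
\end{proof}

\section*{Bibliography}

The starting point of this paper, the coupled-replica method it relies on, and the physics of the threshold are found in the following.
\begin{itemize}
\item P.~Charbonneau, ``Lecture Notes on the Statistical Mechanics of Disordered Systems'', arXiv preprint (May 2017).
\item R.~Monasson, Phys.~Rev.~Lett. \textbf{75}, 2847 (1995).
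\item A.~Crisanti and H.-J.~Sommers, J.~Phys.~I France \textbf{5}, 805 (1995).
\item A.~Cavagna, I.~Giardina and G.~Parisi, Phys.~Rev.~B \textbf{57}, 11251 (1998).
\end{itemize}
The closest rigorous works are listed next. The one-point calculation follows the first, and the two-point covariance structure and the division into ranges of overlap follow the second. The last two give a recent survey and a recent annealed result for non-Gaussian couplings.
\begin{itemize}
\item A.~Auffinger, G.~Ben Arous and J.~\v{C}ern\'y, Commun.~Pure Appl.~Math. \textbf{66}, 165 (2013).
\item E.~Subag, Ann.~Probab. \textbf{45}, 3385 (2017).
\item A.~Auffinger and J.~Gold, arXiv:2007.09269.
\item E.~Subag and O.~Zeitouni, J.~Math.~Phys. \textbf{62}, 123301 (2021).
\item E.~Subag, arXiv:2601.15966.
\item W.-K.~Chen, T.-L.~Lu and A.~Sen, arXiv:2610.23701.
\end{itemize}
The link between marginal minima and the extreme eigenvalue of the Hessian is developed in these references.
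\begin{itemize}
\item Y.~V.~Fyodorov and C.~Nadal, Phys.~Rev.~Lett. \textbf{109}, 167203 (2012).
\item Y.~V.~Fyodorov, arXiv:1307.2379.
\item H.-H.~Boltz, J.~Kurchan and A.~J.~Liu, arXiv:1911.08943.
\item J.~Kent-Dobias, arXiv:2407.02082.
\end{itemize}
For the left tail of the largest eigenvalue, see the following.
\begin{itemize}
\item D.~S.~Dean and S.~N.~Majumdar, Phys.~Rev.~Lett. \textbf{97}, 160201 (2006).
\item G.~Borot, B.~Eynard, S.~N.~Majumdar and C.~Nadal, arXiv:1009.1945.
\item M.~Ledoux and B.~Rider, arXiv:0912.5040.
\item J.~Baslingker, R.~Basu, S.~Bhattacharjee and M.~Krishnapur, arXiv:2405.12215.
\end{itemize}
The general tools come from the sources below. The first covers the Kac--Rice formula, and the second covers tridiagonalization, Gaussian concentration and the Bakry--\'Emery criterion on $SO(k)$.
\begin{itemize}
\item J.-M.~Aza\"is and M.~Wschebor, \emph{Level Sets and Extrema of Random Processes and Fields}, Wiley (2009), Chap.~6.
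\item G.~W.~Anderson, A.~Guionnet and O.~Zeitouni, \emph{An Introduction to Random Matrices}, Cambridge University Press (2010).
\item L.~Erd\H{o}s, H.-T.~Yau and J.~Yin, Adv.~Math. \textbf{229}, 1435 (2012).
\item H.~J.~Brascamp and E.~H.~Lieb, J.~Funct.~Anal. \textbf{22}, 366 (1976), which also proves Pr\'ekopa's theorem.
\item T.~W.~Anderson, Proc.~Amer.~Math.~Soc. \textbf{6}, 170 (1955).
\item S.~Karlin and Y.~Rinott, J.~Multivariate Anal. \textbf{10}, 467 (1980).
\item V.~Strassen, Ann.~Math.~Statist. \textbf{36}, 423 (1965).
\item M.~Cule and R.~Samworth, Electron.~J.~Statist. \textbf{4}, 254 (2010), Proposition~2.
\item F.-Y.~Wang, Probab.~Theory Relat.~Fields \textbf{109}, 417 (1997).
\end{itemize}

\end{document}
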